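\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\wei}{\langle v\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}

\begin{document}

\title[Landau-Coulomb equation in $H^{-1/2}$]{A short proof of global existence and uniqueness for the homogeneous Landau-Coulomb equation in $H^{-1/2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
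We give a short proof of the theorem of He, Ji and Luo on global existence and uniqueness for the spatially homogeneous Landau-Coulomb equation in weighted spaces of order $-\frac12$. Their dyadic decompositions and commutator estimates are replaced by one integration by parts, after testing the equation with the resolvent $(\lambda^2-\Delta)^{-1}$. The argument also gives uniqueness for data in $H^{-1/2}_3\cap L^1_7\cap L\log L$, with no logarithmic correction and no additional weight.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The velocity distribution $f(t,v)\ge0$, $v\in\R^3$, of a spatially homogeneous plasma with Coulomb collisions is governed by the Landau equation
\begin{equation}\label{landau}
\pa_tf=Q(f,f),\qquad f|_{t=0}=f_0.
\end{equation}
The collision operator is $Q(g,h)=\na\cdot(A_g\na h-B_gh)$, where $A_g=a*g$, $B_g=b*g=\na\cdot A_g$, and
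\[
a(z)=\frac1{|z|}\Big(\mathrm{Id}-\frac{z\otimes z}{|z|^2}\Big),\qquad b(z)=-\frac{2z}{|z|^3}.
\]

\subsection{Basic properties of the equation}
Since $\na\cdot b=-8\pi\delta_0$, smooth functions satisfy
\begin{equation}\label{nondiv}
Q(g,h)=A_g:\na^2h+8\pi gh.
\end{equation}
For rough functions, $Q$ is defined by moving both derivatives onto the test function:
\begin{equation}\label{weakQ}
\lr{Q(g,h),\varphi}=\int h\,\cL_g\varphi\,dv,\qquad \cL_g\varphi:=A_g:\na^2\varphi+2B_g\cdot\na\varphi.
\end{equation}
Smooth, rapidly decaying solutions conserve mass, momentum and energy, and their entropy $\int f\log f$ does not increase. The only other fact about \eqref{landau} that we take from the literature is the theorem of Guillen and Silvestre, on which the global statement in \cite{HJL} also rests. We need it only for smooth data with compact support.

\begin{prop}[{\cite[Theorem 1.2 and Section 2]{GS}}]\label{GSthm}
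Let $0\le f_0\in C_c^\infty(\R^3)$, $f_0\not\equiv0$. Then \eqref{landau} has a global classical solution, which is continuous up to $t=0$ and bounded by a Maxwellian on every bounded time interval. For $t>0$ it is positive and lies in the Schwartz class, locally uniformly in $t$. Its Fisher information $I(f)=\int|\na f|^2/f\,dv$ is non-increasing.
\end{prop}

\subsection{Previous work}
We recall the results closest to ours.

\smallskip
\noindent$\bullet$ \underline{\bf Existence.}
Villani \cite{V} constructed global $H$-solutions, and Desvillettes \cite{D} showed that they are weak solutions. Following \cite{GS}, global solutions that are smooth for $t>0$ were obtained for weighted $L^{3/2}$ data in \cite{GGL}, and for weighted $L^1$ data of finite entropy in \cite{DGGL,Ji}.

\noindent$\bullet$ \underline{\bf Uniqueness.}
Fournier \cite{F} proved uniqueness of finite energy solutions in $L^1_tL^\infty_v$. Conditions of Prodi-Serrin type were studied in \cite{ABDL,GL}. Gualdani and Sun \cite{GSun}, building on \cite{AGS}, proved uniqueness in the energy class associated with $L^{3/2}_5$. They estimate $(1-\Delta)^{-1}(\wei^2(f-g))$ in $L^2$ for two solutions $f,g$, using a splitting of the solutions into smooth and small parts.

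\noindent$\bullet$ \underline{\bf Data of negative regularity.}
He, Ji and Luo \cite[Theorem 1.1]{HJL} proved global existence in the spaces $H^{-1/2,s}_l$ defined below, for $0\le s\le1$ and $l\ge3$. They proved uniqueness for $s>\frac12$ and $l\ge5$. Their method is a simultaneous dyadic localization in velocity and frequency. Dong, Guo and Ji \cite{DGJ} have since extended it to the Boltzmann equation, again with a logarithmic correction.

\subsection{Goal and difficulties}
Our goal is an elementary proof of \cite[Theorem 1.1]{HJL}. There are three obstacles. First, the norm is nonlocal, while the ellipticity of $A_f$ degenerates like $\wei^{-3}$. Second, the space is critical, so the quadratic term is not of lower order. Third, the equation for a difference $h=f-g$ contains $A_h$, and $h\in H^{-1/2}$ just fails to make $A_h$ bounded. This last point is the origin of the condition $s>\frac12$ in \cite{HJL}.

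\subsection{Notations, main result and strategy}

\subsubsection{Notations and function spaces}
We set $\wei=(1+|v|^2)^{1/2}$. We write $X\ls Y$ for $X\le CY$, and $X\sim Y$ if also $Y\ls X$. The Fourier transform is unitary. We fix $\chi\in C_c^\infty(\{|v|<2\})$ with $0\le\chi\le1$ and $\chi=1$ on the unit ball. The weighted norms are
\[
\|f\|_{L^p_k}=\|\wei^kf\|_{L^p},\qquad
\|f\|_{H^{m,s}_k}=\|\lr{D}^m\log^s(2+\lr{D})(\wei^kf)\|_{L^2},
\]
and an index $s$ or $k$ equal to zero is omitted. Recall that $H^{m,s}_l\hookrightarrow H^m_k$ for $s\ge0$ and $l\ge k$. For $0\le f\in L^1_2$, the condition $f\in L\log L$ means $\int f\log f<\infty$. For $M\ge1$ let
\[
\cU_M=\Big\{g\ge0:\ \int g\,dv\ge M^{-1},\quad \int g\big(\wei^2+\log(1+g)\big)dv\le M\Big\}.
\]
Since $a\in L^2+L^\infty$ and $|\na a(z)|\ls|z|^{-2}$, the inequalities of H\"older and Hardy-Littlewood-Sobolev give
\begin{equation}\label{crude}
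\|A_g\|_{L^\infty}\ls\|g\|_{L^1\cap L^2},\qquad \|\na A_g\|_{L^6}\ls\|g\|_{L^2}.
\end{equation}
The integrals in the next definition therefore converge absolutely.

\begin{defi}\label{defsol}
A real function $f\in L^2([0,T];L^1\cap L^2)$ is a solution of \eqref{landau} on $[0,T]$ if
\[
\int f_0\varphi(0)\,dv+\int_0^T\!\!\int f\,(\pa_t\varphi+\cL_f\varphi)\,dv\,dt=0
\qquad\text{for all }\varphi\in C_c^\infty([0,T)\times\R^3).
\]
\end{defi}

After symmetrization in the two velocities, this is the weak formulation used in \cite{D,HJL}. Note that $L^2_{9/4}\hookrightarrow L^1\cap L^2$ and
\begin{equation}\label{interp}
\|f\|_{L^2_{9/4}}^2=\int(\wei^3f)(\wei^{3/2}f)\,dv\le\|f\|_{H^{-1/2}_3}\|f\|_{H^{1/2}_{3/2}}.
\end{equation}
Hence, for $l\ge3$ and $s\ge0$,
\begin{equation}\label{XT}
X_T:=C([0,T];H^{-1/2,s}_l)\cap L^2([0,T];H^{1/2,s}_{l-3/2})\hookrightarrow L^4([0,T];L^2_{9/4}).
\end{equation}

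\subsubsection{Main result}

\begin{thm}[Existence and uniqueness]\label{main}
Let $l\ge3$ and $s\ge0$. Let $f_0\in L^1_{2l+1}\cap L\log L\cap H^{-1/2,s}_l$ be nonnegative and not identically zero.
\begin{itemize}
\item[(1)] For some $T_0>0$, equation \eqref{landau} has a nonnegative solution $f\in X_{T_0}$.
\item[(2)] This solution extends to a global nonnegative solution, which belongs to $X_T$ for every $T$. It conserves mass, momentum and energy, stays in a fixed set $\cU_M$, and is locally bounded in time with values in $L^1_{2l+1}$.
\item[(3)] Every solution $g\in L^4([0,T];L^2_{9/4})$ with initial datum $f_0$ coincides with $f$ on $[0,T]$. In particular, $f$ is the only solution in $X_T$.
\end{itemize}
\end{thm}

We add three comments.
\begin{itemize}
\item[(i)] Theorem \ref{main} contains \cite[Theorem 1.1]{HJL} and removes the conditions $s>\frac12$ and $l\ge5$ from its uniqueness part. No sign condition or entropy bound is imposed on $g$.
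\item[(ii)] The case $f_0=0$ is trivial. Testing with $\chi(v/R)$ and using \eqref{crude} shows that every solution conserves mass, so $0$ is the only nonnegative solution.
\item[(iii)] In \cite{HJL}, part (2) is deduced from higher order smoothing estimates, which form a separate theorem there. We neither use nor reprove those estimates.
\end{itemize}

\subsubsection{Strategy}
The proof has three ingredients.

\smallskip
$(i)$ \underline{Resolvent energies.}
For $F=\wei^lf$ we estimate $\lr{F,(\lambda^2-\Delta)^{-1}F}$ uniformly in $\lambda\ge1$. In terms of $\phi=(\lambda^2-\Delta)^{-1}F$ this is a local computation. Integration in $\lambda$ then gives the norms of $X_T$ for every $s$. The device of writing the unknown as $(1-\Delta)$ of its Bessel potential was used for the Landau equation by Gualdani and Sun \cite{GSun}. The integration in $\lambda$ is the $K$-method of real interpolation \cite{BL} in explicit form.

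$(ii)$ \underline{One controlling quantity.}
All these energies are controlled by the Prodi-Serrin integral $\int\|f\|_{L^2_{9/4}}^4dt$. This integral is small for short times, by the frequency splitting familiar from the Fujita-Kato theory of the Navier-Stokes equations (see \cite{FK} and \cite[Chapter 5]{BCD}). It also bounds the Fisher information at a positive time. For this we use a weighted entropy, an idea taken from \cite{DGGL}.

$(iii)$ \underline{Differences in a weaker norm.}
We measure $h=f-g$ in $H^{-1}_{3/2}$, which is one of the same energies. Its dissipation controls $\|h\|_{L^2}$, and these two norms together bound $A_h$ in $L^\infty$, as in Agmon's inequality. No logarithm is lost. The resulting stability estimate gives both uniqueness and the convergence of smooth approximations.

\subsection{Organization of the paper}
Section \ref{sec2} contains the estimates on $Q$ and the stability estimate. Local existence is proved in Section \ref{sec3}, and global existence and uniqueness in Section \ref{sec4}. The appendix gives the routine approximation of the initial datum.

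\section{Estimates for the collision operator}\label{sec2}

For $\frac32<p\le2$ put
\[
N_p(g)=1+\|g\|_{L^p_{9/(2p)}}^{2p/(2p-3)}.
\]
We shall use only $N_2(g)=1+\|g\|_{L^2_{9/4}}^4$ and $N_{12/7}(g)=1+\|g\|_{L^{12/7}_{21/8}}^8$.

\subsection{Bounds on the coefficients}
All lower order coefficients will be dominated by
\[
W_g:=|\na A_g|+\wei^{-1}|A_g|.
\]
Part (i) of the next lemma is classical and goes back to \cite{DV}.

\begin{lem}\label{coef}
{\rm(i)} If $g\in\cU_M$, then $A_g(v)\ge\kappa\wei^{-3}\mathrm{Id}$, with $\kappa=\kappa(M)>0$.

{\rm(ii)} Let $\frac32<p\le2$, $\theta=\frac3p-1$ and $g\in L^1_2\cap L^p_{9/(2p)}$. There is a function $V\ge0$ such that
\begin{equation}\label{W}
W_g\ls\wei^{-2}\|g\|_{L^1_2}+\wei^{-\frac32(1+\theta)}V,\qquad
\|V\|_{L^{3/\theta}}\ls\|g\|_{L^p_{9/(2p)}}.
\end{equation}
\end{lem}

\begin{proof}
(i) For a unit vector $e$ we have $a(v-v_*)e\cdot e=d^2|v-v_*|^{-3}$, where $d$ is the distance from $v_*$ to the line $v+\R e$. The mass of $g$ in $\{|v_*|>R\}$ is at most $M/R^2$. Its mass in $\{|v_*|\le R,\ d\le\rho\}$ is at most $2\pi R\rho^2K+M/\log(1+K)$, for any $K>0$. Choose $R$ and $K$ large and then $\rho$ small, depending only on $M$, so that these two masses add up to at most $1/(2M)$. Then $A_g(v)e\cdot e\ge\rho^2(|v|+R)^{-3}/(2M)$.

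(ii) With $z=v-v_*$,
\[
W_g(v)\ls\int\big(|z|^{-2}+\wei^{-1}|z|^{-1}\big)|g(v_*)|\,dv_*.
\]
Where $|z|\ge1$ we have $|z|^{-1}\le2\lr{v_*}/\wei$, which gives the first term in \eqref{W}. Where $|z|\le1$ we have $\lr{v_*}\sim\wei$. As $\frac32(1+\theta)=\frac9{2p}$, this gives the second term with $V=|\cdot|^{-2}*(\lr{\cdot}^{9/(2p)}|g|)$. The bound on $V$ is the Hardy-Littlewood-Sobolev inequality.
\end{proof}

For $w=\wei^k$, the product rule gives
\begin{equation}\label{conj}
\begin{gathered}
w^{-1}\cL_g(w\phi)=\na\cdot(A_g\na\phi)+\mathcal R,\\
\mathcal R=\Big(B_g+2A_g\frac{\na w}{w}\Big)\cdot\na\phi+\frac{\cL_gw}{w}\,\phi,\qquad
|\mathcal R|\le C_kW_g\,(|\phi|+|\na\phi|).
\end{gathered}
\end{equation}
By \eqref{crude} and $H^1\hookrightarrow L^3$, both $\|A_g\na\phi\|_{H^1}$ and $\|\mathcal R\|_{L^2}$ are at most $C_k\|g\|_{L^1\cap L^2}\|\phi\|_{H^2}$. Thus, for $h\in L^2_k$, formula \eqref{weakQ} extends by density to $\varphi=\wei^k\phi$ with $\phi\in H^2$, and
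\begin{equation}\label{Hm2}
\|Q(g,h)\|_{H^{-2}_k}\le C_k\|g\|_{L^1\cap L^2}\|h\|_{L^2_k}.
\end{equation}

\subsection{Resolvent energies}
Given $k\ge0$, $\lambda\ge1$ and $h\in L^2_k$, set
\[
F=\wei^kh,\qquad \phi=(\lambda^2-\Delta)^{-1}F\in H^2,\qquad
\Phi=(\Phi_0,\dots,\Phi_3)=(\lambda\phi,\na\phi),
\]
and $U=\wei^{-3/2}(|\Phi|^2+|\na\Phi|^2)^{1/2}$. The energy and the dissipation are
\[
\cE_{k,\lambda}(h)=\|\Phi\|_{L^2}^2=\int\frac{|\widehat F(\xi)|^2}{\lambda^2+|\xi|^2}\,d\xi,\qquad
\cD_{k,\lambda}(h)=\|U\|_{L^2}^2.
\]
We write $\cE$ and $\cD$ when $k,\lambda,h$ are understood. Since $\|\wei^{-3/2}\Phi\|_{L^6}\ls\|\wei^{-3/2}\Phi\|_{H^1}\ls\cD^{1/2}$, H\"older's inequality gives
\begin{equation}\label{GN}
\|\wei^{-3\theta/2}\Phi\|_{L^q}\ls\cE^{\frac{1-\theta}2}\cD^{\frac\theta2},\qquad
\frac1q=\frac12-\frac\theta3,\quad 0\le\theta\le1.
\end{equation}

To recover the fractional norms, let $\omega_s(\lambda)=\log^{2s}(2+\lambda)$. For $\Lambda\ge1$, let $\Pi_\Lambda$ be the Fourier projection onto $\{\lr{\xi}\ge\Lambda\}$. In particular $\Pi_1=\mathrm{Id}$.

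\begin{lem}\label{norms}
With constants depending only on $s\ge0$,
\begin{equation}\label{equiv}
\int_1^\infty\cE_{k,\lambda}(h)\,\omega_s(\lambda)\,d\lambda\sim\|h\|_{H^{-1/2,s}_k}^2,
\end{equation}
and for every $\Lambda\ge1$,
\begin{align}
\|\Pi_\Lambda(\wei^kh)\|_{H^{-1/2,s}}^2&\ls\int_\Lambda^\infty\cE_{k,\lambda}(h)\,\omega_s(\lambda)\,d\lambda,\label{highE}\\
\|\Pi_\Lambda(\wei^{k-3/2}h)\|_{H^{1/2,s}}^2&\ls\int_\Lambda^\infty\cD_{k,\lambda}(h)\,\omega_s(\lambda)\,d\lambda.\label{highD}
\end{align}
\end{lem}

\begin{proof}
The function $\omega_s$ is nondecreasing and $\omega_s(xy)\ls\omega_s(x)\omega_s(y)$. Also $\lambda^2+|\xi|^2\sim\lambda^2+\lr{\xi}^2$ for $\lambda\ge1$. The substitution $\lambda=\lr{\xi}y$ therefore gives
\[
\int_1^\infty\frac{\omega_s(\lambda)\,d\lambda}{\lambda^2+|\xi|^2}
\sim\int_{\lr{\xi}}^\infty\frac{\omega_s(\lambda)\,d\lambda}{\lambda^2+|\xi|^2}
\sim\frac{\omega_s(\lr{\xi})}{\lr{\xi}}.
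\]
Now \eqref{equiv} and \eqref{highE} follow from Fubini's theorem. So does \eqref{highD}, once we know that $G=\wei^{-3/2}F$ satisfies $\|m\widehat G\|_{L^2}^2\ls\cD$ for $m(\xi)=\lr{\xi}(\lambda^2+|\xi|^2)^{-1/2}$. To see this, write $G=\lambda\wei^{-3/2}\Phi_0-\wei^{-3/2}\Delta\phi$. Since $\lambda m\le\lr{\xi}$ and $m\le1$,
\[
\|m\widehat G\|_{L^2}\le\|\wei^{-3/2}\Phi_0\|_{H^1}+\|\wei^{-3/2}\Delta\phi\|_{L^2}\ls\cD^{1/2}.\qedhere
\]
\end{proof}

\subsection{Coercivity estimate}
The following inequality is used for both existence and uniqueness.

\begin{prop}\label{coer}
Let $\frac32<p\le2$, $g\in\cU_M\cap L^2\cap L^p_{9/(2p)}$ and $h\in L^2_k$. There are $c,C>0$, depending only on $M,k,p$, such that for all $\lambda\ge1$,
\[
\lr{Q(g,h),\wei^k\phi}\le-c\,\cD_{k,\lambda}(h)+CN_p(g)\,\cE_{k,\lambda}(h).
\]
\end{prop}

\begin{proof}
By \eqref{weakQ} and \eqref{conj}, the left side equals $\int(\lambda^2\phi-\Delta\phi)\big(\na\cdot(A_g\na\phi)+\mathcal R\big)dv$. For a vector field $Y\in H^1$ one has $\int\Delta\phi\,\na\cdot Y=\sum_i\int\na\pa_i\phi\cdot\pa_iY$. Taking $Y=A_g\na\phi$, we find
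\[
\int(\lambda^2\phi-\Delta\phi)\,\na\cdot(A_g\na\phi)
=-\sum_{i=0}^3\int A_g\na\Phi_i\cdot\na\Phi_i-\sum_{i=1}^3\int(\pa_iA_g)\na\phi\cdot\na\Phi_i.
\]
By Lemma \ref{coef}(i), $\sum_{i=0}^3\int A_g\na\Phi_i\cdot\na\Phi_i\ge\kappa(\cD-\cE)$. For the term with $\mathcal R$, note that $\lambda^2|\phi|(|\phi|+|\na\phi|)=|\Phi_0|(|\Phi_0|+|\na\Phi_0|)$ and, as $\lambda\ge1$, that $|\Delta\phi|(|\phi|+|\na\phi|)\ls|\na\Phi||\Phi|$. Hence
\[
\lr{Q(g,h),\wei^k\phi}\le-\kappa\cD+\kappa\cE+C\int\wei^{3/2}W_g\,|\Phi|\,U\,dv.
\]
By \eqref{W}, H\"older's inequality and \eqref{GN}, the last integral is bounded by a constant times
\[
\int|\Phi|\,U+\int V\,\wei^{-3\theta/2}|\Phi|\,U
\ls\cE^{\frac12}\cD^{\frac12}+\|g\|_{L^p_{9/(2p)}}\cE^{\frac{1-\theta}2}\cD^{\frac{1+\theta}2}.
\]
Young's inequality finishes the proof, because $\theta<1$ and $\frac2{1-\theta}=\frac{2p}{2p-3}$.
\end{proof}

\subsection{Upper bound and stability}
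In this subsection $k=\frac32$ and $\lambda=1$, so that
\begin{equation}\label{special}
\cE=\|h\|_{H^{-1}_{3/2}}^2,\qquad \|h\|_{L^2}^2=\|\wei^{-3/2}(\phi-\Delta\phi)\|_{L^2}^2\ls\cD.
\end{equation}

\begin{prop}\label{upper}
For $g,h\in L^2_{9/4}$ and $\eta>0$,
\[
|\lr{Q(h,g),\wei^{3/2}\phi}|\le\eta\,\cD_{3/2,1}(h)+C_\eta N_2(g)\,\cE_{3/2,1}(h).
\]
\end{prop}

\begin{proof}
\underline{Step 1: A pointwise bound on $A_h$.} We claim that
\begin{equation}\label{agmon}
\wei^{3/4}|A_h(v)|\ls\eps\cD^{1/2}+\eps^{-1}\cE^{1/2},\qquad 0<\eps\le1.
\end{equation}
Fix $v$ and $0<r\le1$, and split $a=a_0+a_1$ with $a_0=\chi(\cdot/r)a$. By \eqref{special},
\[
|a_0*h(v)|\le\|a_0\|_{L^2}\|h\|_{L^2}\ls r^{1/2}\cD^{1/2},\qquad
|a_1*h(v)|\le\|\lr{\cdot}^{-3/2}a_1(v-\cdot)\|_{H^1}\,\cE^{1/2}.
\]
Since $|a_1(z)|^2+|\na a_1(z)|^2\ls|z|^{-4}\mathbf 1_{r\le|z|\le1}+\lr{z}^{-2}$,
\[
\|\lr{\cdot}^{-3/2}a_1(v-\cdot)\|_{H^1}^2
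\ls\frac{\wei^{-3}}r+\int\frac{dz}{\lr{v-z}^3\lr{z}^2}
\ls\frac{\wei^{-3}}r+\wei^{-3/2}.
\]
In the last step we used $\wei\ls\max(\lr{z},\lr{v-z})$, which bounds the integrand by a constant times $\wei^{-3/2}\min(\lr{z},\lr{v-z})^{-7/2}$. The choice $r=\eps^2\wei^{-3/2}$ gives \eqref{agmon}.

\smallskip
\underline{Step 2: Conclusion.} By \eqref{conj},
\[
\wei^{-9/4}|\cL_h(\wei^{3/2}\phi)|\ls\wei^{3/4}|A_h|\,U+|\na A_h|\,\wei^{-3/4}|\Phi|.
\]
We estimate the first term by \eqref{agmon}. For the second, $\|\na A_h\|_{L^6}\ls\cD^{1/2}$ by \eqref{crude} and \eqref{special}, while \eqref{GN} gives
\[
\|\wei^{-3/4}\Phi\|_{L^3}\ls(\cE\cD)^{1/4}\le\eps\cD^{1/2}+\eps^{-1}\cE^{1/2}.
\]
The Cauchy-Schwarz inequality in \eqref{weakQ} now yields
\[
|\lr{Q(h,g),\wei^{3/2}\phi}|\ls\|g\|_{L^2_{9/4}}\big(\eps\cD+\eps^{-1}\cE^{1/2}\cD^{1/2}\big)
\ls\|g\|_{L^2_{9/4}}\big(\eps\cD+\eps^{-3}\cE\big).
\]
Take for $\eps$ a small multiple, depending on $\eta$, of $(1+\|g\|_{L^2_{9/4}})^{-1}$.
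\end{proof}

\begin{cor}\label{stab}
Let $f,g\in L^4([0,T];L^2_{9/4})$ be solutions with data $f_0,g_0$, where $f_0-g_0\in H^{-1}_{3/2}$. Assume that $f(t)\in\cU_M$ for almost every $t$. Then $h=f-g$ satisfies, for $t\le T$ and with $c,C>0$ depending only on $M$,
\[
\|h(t)\|_{H^{-1}_{3/2}}^2+c\int_0^t\|h\|_{L^2}^2\,dt'
\le\|f_0-g_0\|_{H^{-1}_{3/2}}^2\exp\Big(C\int_0^t\big(N_2(f)+N_2(g)\big)dt'\Big).
\]
\end{cor}

\begin{proof}
We have $\pa_th=Q(f,h)+Q(h,g)$. The function $u=\lr{D}^{-1}(\wei^{3/2}h)$ lies in $L^2([0,T];H^1)$, and $\pa_tu\in L^2([0,T];H^{-1})$ by \eqref{Hm2}. By the Lions-Magenes lemma \cite[Chapter III, Lemma 1.2]{T}, any such function lies in $C([0,T];L^2)$, and $\|u\|_{L^2}^2$ is absolutely continuous with derivative $2\lr{\pa_tu,u}$. Definition \ref{defsol} identifies $h(0)$ with $f_0-g_0$. Since $\|u\|_{L^2}^2=\cE$, Propositions \ref{coer} and \ref{upper} give
\[
\tfrac12\cE'=\lr{Q(f,h)+Q(h,g),\wei^{3/2}\phi}\le-c\,\cD+C\big(N_2(f)+N_2(g)\big)\cE.
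\]
We conclude by Gr\"onwall's lemma and \eqref{special}.
\end{proof}

\section{Proof of Theorem \ref{main}(1): Local existence}\label{sec3}

Let $f_0$ be as in Theorem \ref{main}. Lemma \ref{approx} provides nonnegative $f_0^n\in C_c^\infty$ converging to $f_0$ in $H^{-1/2,s}_l\cap L^1_{2l+1}$, such that the corresponding solutions $f^n$ of Proposition \ref{GSthm} stay in one set $\cU_M$. By dominated convergence, $f^n\in C([0,\infty);L^p_k)$ for all $k$ and $1\le p<\infty$. Differential inequalities for $t>0$ can thus be integrated from $t=0$. From now on constants may depend on $f_0,l,s$, but not on $n$ or $\lambda$.

We record three facts about this sequence.

\smallskip
\noindent$\bullet$ {\it Energies.}
Put $N=\min(N_2,N_{12/7})$. Since $\frac12\frac d{dt}\cE_{k,\lambda}(f^n)=\lr{Q(f^n,f^n),\wei^k\phi}$, Proposition \ref{coer} and Gr\"onwall's lemma give, for $k\in\{3,l\}$ and $\lambda\ge1$,
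\begin{equation}\label{energy}
\cE_{k,\lambda}(f^n(t))+c\int_0^t\cD_{k,\lambda}(f^n)\,dt'
\le\cE_{k,\lambda}(f_0^n)\exp\Big(C\int_0^tN(f^n)\,dt'\Big).
\end{equation}

\noindent$\bullet$ {\it High frequencies of the data.}
As $\Lambda\to\infty$,
\begin{equation}\label{tail}
\tau(\Lambda):=\sup_n\int_\Lambda^\infty\big(\cE_{3,\lambda}(f_0^n)+\cE_{l,\lambda}(f_0^n)\,\omega_s(\lambda)\big)d\lambda\longrightarrow0.
\end{equation}
Indeed, the square root of the integral is a seminorm of $f_0^n$. By \eqref{equiv} it is at most $C\|f_0^n\|_{H^{-1/2,s}_l}$, and it tends to zero for each fixed $n$. The convergence is uniform in $n$ because $(f_0^n)$ is a Cauchy sequence in $H^{-1/2,s}_l$.

\smallskip
\noindent$\bullet$ {\it Moments.}
Write $f=f^n$, $m=2l+1$ and $\varphi=\wei^m$. Since $b$ is odd,
\begin{align*}
\frac d{dt}\int f\varphi
&=\iint f(v)f(v_*)\Big[a(v-v_*):\na^2\varphi(v)+b(v-v_*)\cdot\big(\na\varphi(v)-\na\varphi(v_*)\big)\Big]dv\,dv_*\\
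&\ls\iint f(v)f(v_*)\frac{\wei^{m-2}+\lr{v_*}^{m-2}}{|v-v_*|}\,dv\,dv_*
\ls\|f\|_{L^1\cap L^2}\int f\varphi.
\end{align*}
Consequently
\begin{equation}\label{moment}
\|f^n(t)\|_{L^1_{2l+1}}\le C\exp\Big(C\int_0^t\big(1+\|f^n\|_{L^2}\big)dt'\Big).
\end{equation}

These facts reduce both local and global existence to a single bound.

\begin{prop}\label{crit}
Suppose that
\begin{equation}\label{PS}
\sup_n\int_0^TN(f^n)\,dt<\infty.
\end{equation}
Then $f^n$ converges in $C([0,T];H^{-1/2,s}_l)$ to a solution $f\in X_T\cap L^\infty([0,T];L^1_{2l+1})$ of \eqref{landau}. It stays in $\cU_M$ and conserves mass, momentum and energy.
\end{prop}

\begin{proof}
\underline{Step 1: Uniform bounds.}
Integrate \eqref{energy}, with $k=l$, against $\omega_s(\lambda)\,d\lambda$ over $[1,\infty)$. By Lemma \ref{norms}, $(f^n)$ is bounded in $X_T$. It is then bounded in $L^4([0,T];L^2_{9/4})$ by \eqref{XT}, and in $L^\infty([0,T];L^1_{2l+1})$ by \eqref{moment}.

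\smallskip
\underline{Step 2: Convergence.}
By Corollary \ref{stab}, $(f^n)$ is a Cauchy sequence in $C([0,T];H^{-1}_{3/2})$ and in $L^2([0,T]\times\R^3)$. Let $F=\wei^l(f^n-f^{n'})(t)$. By \eqref{highE}, \eqref{energy} and \eqref{tail}, applied to $f^n$ and $f^{n'}$ separately,
\[
\|F\|_{H^{-1/2,s}}\le C_T\,\tau(\Lambda)^{1/2}+C_\Lambda\sup_{|\xi|\le\Lambda}|\widehat F(\xi)|.
\]
Inserting $1=\chi(v/R)+(1-\chi(v/R))$ in the Fourier integral and using the moment bound, we get
\[
\sup_{|\xi|\le\Lambda}|\widehat F(\xi)|\le C_{R,\Lambda}\|(f^n-f^{n'})(t)\|_{H^{-1}_{3/2}}+C_TR^{-1}.
\]
Let $n,n'\to\infty$, then $R\to\infty$, then $\Lambda\to\infty$. This shows that $f^n$ converges in $C([0,T];H^{-1/2,s}_l)$. By Step 1 and weak compactness, the limit $f$ lies in $X_T$.

\smallskip
\underline{Step 3: The limit.}
We have $f^n\to f$ strongly in $L^2([0,T]\times\R^3)$ and weakly in $L^2([0,T];L^2_{9/4})$. For a fixed test function $\varphi$, \eqref{crude} then gives $\cL_{f^n}\varphi\rightharpoonup\cL_f\varphi$ in $L^2([0,T]\times\R^3)$. Hence $f$ is a solution.

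For each $t$, the functions $f^n(t)$ lie in $\cU_M$ and are bounded in $L^1_{2l+1}$. By the Dunford-Pettis theorem they converge to $f(t)$ weakly in $L^1_2$, which gives the conservation laws. Finally, $\cU_M$ and the closed balls of $L^1_{2l+1}$ are convex and closed in $L^1$, so they contain the weak limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $J_n(t)=\int_0^tN_2(f^n)\,dt'$, and suppose that $J_n(t)\le1$. We use \eqref{energy} with $k=3$ and Lemma \ref{norms} with $s=0$. They give
\[
\sup_{[0,t]}\|f^n\|_{H^{-1/2}_3}^2\le C,\qquad
\int_0^t\|\Pi_\Lambda(\wei^{3/2}f^n)\|_{H^{1/2}}^2\,dt'\le C\tau(\Lambda).
\]
The low frequencies satisfy $\|(1-\Pi_\Lambda)(\wei^{3/2}f^n)\|_{H^{1/2}}\ls\Lambda^2\|f^n\|_{L^1_{3/2}}\le M\Lambda^2$. By \eqref{interp}, there is therefore a constant $C_1$, independent of $n,t,\Lambda$, such that
\[
J_n(t)\le1\quad\Longrightarrow\quad J_n(t)\le C_1\big(\tau(\Lambda)+\Lambda^4t\big).
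\]
Using \eqref{tail}, choose $\Lambda$ and then $T_0>0$ so that $C_1(\tau(\Lambda)+\Lambda^4T_0)\le\frac12$. The continuous function $J_n$ starts at $0$ and cannot reach $1$ on $[0,T_0]$. Thus
\begin{equation}\label{local}
\int_0^{T_0}N_2(f^n)\,dt\le1\qquad\text{for all }n,
\end{equation}
and Proposition \ref{crit} applies with $T=T_0$.
\end{proof}

\section{Proof of Theorem \ref{main}(2) and (3): Global existence and uniqueness}\label{sec4}

\begin{proof}[Proof of Theorem \ref{main}(2)]
It suffices to verify \eqref{PS} for every $T>T_0$. In this proof $f$ stands for $f^n$.

\smallskip
\underline{Step 1: The Fisher information at time $T_0$.}
By \eqref{local} and \eqref{moment}, $\|f\|_{L^1_7}\le C$ on $[0,T_0]$. For $0<\eps\le1$ let
\[
\beta(x)=(x+\eps)\log(x+\eps)-\eps\log\eps,\qquad x\ge0.
\]
Then $\beta(0)=0$, $|\beta'(x)|\le2+|\log x|$ and $\beta''(x)=1/(x+\eps)$. It follows that, uniformly in $\eps$,
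\[
|\beta(x)|\ls x^{5/6}+x^{5/3},\qquad x\beta'(x)-\beta(x)=\int_0^xy\beta''(y)\,dy\le x.
\]
Since $\wei^3f^{5/6}\le\wei^6f+\wei^{-12}$ and $f^{5/3}\le f+f^2$, we have on $[0,T_0]$
\begin{equation}\label{beta}
\|\beta(f)\|_{L^1_3}\ls N_2(f),\qquad \|\beta(f)\|_{L^{6/5}}\ls1+\|f\|_{L^2}^{5/3}.
\end{equation}

For $t>0$, $\beta(f)$ is a Schwartz function, and \eqref{nondiv} gives
\[
\pa_t\beta(f)+\frac{A_f\na f\cdot\na f}{f+\eps}=Q(f,\beta(f))+8\pi f\big(f\beta'(f)-\beta(f)\big).
\]
Integrate against $\wei^3$ and set $S(t)=\int\wei^3\beta(f)\,dv$. Lemma \ref{coef}(ii) with $p=2$ shows that $|\cL_f\wei^3|\ls\wei^2W_f\ls1+V$, where $\|V\|_{L^6}\ls\|f\|_{L^2_{9/4}}$. By Lemma \ref{coef}(i) and \eqref{beta},
\[
S'+\kappa\int\frac{|\na f|^2}{f+\eps}\,dv
\le C\int(1+V)|\beta(f)|\,dv+8\pi\|f\|_{L^2_{3/2}}^2\le CN_2(f).
\]
Multiply by $t(T_0-t)$ and integrate by parts over $[0,T_0]$, using $|S|\ls N_2(f)$ and \eqref{local}. Letting $\eps\to0$, we obtain
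\[
\int_0^{T_0}t(T_0-t)\,I(f(t))\,dt\le C.
\]
Since $I(f)$ is non-increasing, $I(f(t))\le C$ for all $t\ge T_0$.

\smallskip
\underline{Step 2: Later times.}
For $t\ge T_0$, Sobolev's inequality for $\sqrt f$ gives $\|f\|_{L^3}\ls I(f)\le C$, and hence $\|f\|_{L^2}\le C$. By \eqref{local} and \eqref{moment}, $\|f\|_{L^1_7}\le C_T$ on $[0,T]$. H\"older's inequality gives
\[
\|f\|_{L^{12/7}_{21/8}}\le\|f\|_{L^1_7}^{3/8}\|f\|_{L^3}^{5/8}\le C_T\qquad\text{on }[T_0,T].
\]
So $N_{12/7}(f^n)$ is bounded on $[T_0,T]$, uniformly in $n$. Together with \eqref{local}, this proves \eqref{PS}. By Proposition \ref{crit}, the same sequence $f^n$ converges on every interval $[0,T]$, and its limit has all the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
The solution $f$ just constructed stays in $\cU_M$, and it belongs to $L^4([0,T];L^2_{9/4})$ by \eqref{XT}. Corollary \ref{stab} with $g_0=f_0$ gives $g=f$. By \eqref{XT}, this applies to every solution $g\in X_T$.
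\end{proof}

\section{Appendix}

\begin{lem}\label{approx}
Let $f_0$ be as in Theorem \ref{main}. There exist $M\ge1$ and nonnegative $f_0^n\in C_c^\infty$ such that $f_0^n\to f_0$ in $H^{-1/2,s}_l\cap L^1_{2l+1}$, and such that the solutions $f^n$ given by Proposition \ref{GSthm} satisfy $f^n(t)\in\cU_M$ for all $n$ and $t\ge0$.
\end{lem}

\begin{proof}
Let $\rho_n\ge0$ be a standard mollifier supported in $\{|v|\le1/n\}$, and define
\[
\wei^lf_0^n=\chi(\cdot/n)\,\big(\rho_n*(\wei^lf_0)\big).
\]
Mollification and multiplication by $\chi(\cdot/n)$ are uniformly bounded on $L^1_{l+1}$ and on $H^{-1/2,s}$. For the cutoff on $H^{-1/2,s}$, this follows from Young's convolution inequality on the Fourier side, because the weight $\sigma(\xi)=\lr{\xi}^{-1/2}\log^s(2+\lr{\xi})$ satisfies $\sigma(\xi+\zeta)\ls\sigma(\xi)\lr{\zeta}$. By density of the Schwartz class, both operations converge strongly to the identity on both spaces. This proves the convergence of $f_0^n$. After discarding finitely many terms, the masses are bounded below.

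Let $\Psi(x)=x\log(1+x)$. For $g\ge0$,
\[
0\le\Psi(g)-g\log g\ls g^{5/6}\le\wei^2g+\wei^{-10}.
\]
Hence, on bounded subsets of $L^1_2$, upper bounds on $\int\Psi(g)$ and on $\int g\log g$ are equivalent. Now $f_0^n\le C\rho_n*f_0$, the function $\Psi$ is convex and increasing, and $\Psi(Cx)\le C^2\Psi(x)$ for $C\ge1$. Jensen's inequality gives $\int\Psi(f_0^n)\le C^2\int\Psi(f_0)<\infty$. The conservation of mass and energy and the decay of the entropy then keep all $f^n(t)$ in one set $\cU_M$.
\end{proof}

\end{document}
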